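# The Schatten criterion on compact groups from one matrix identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgado and Ruzhansky characterised the invariant operators on a compact group that belong to the Schatten class $S_r$, $0<r<\infty$. We prove their theorem in a few lines. Multiplying the definition of the symbol by a unitary matrix gives a singular value decomposition of the operator. We also show that, for operators commuting with left translations, the criterion follows from a dimension count that does not use the Peter–Weyl theorem.

## 1. The theorem and its known proofs

Let $G$ be a compact Hausdorff group with normalised Haar measure. Let $\widehat G$ contain one matrix representation $\xi:G\to U(d_\xi)$ from each equivalence class of continuous irreducible unitary representations. We do not assume that $\widehat G$ is countable. A sum of nonnegative terms means the supremum of its finite partial sums.

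The singular values of a compact operator or matrix $T$ are the square roots of the eigenvalues of $T^*T$, counted with multiplicity. We write $\|T\|_{S_r}^r\in[0,\infty]$ for the sum of their $r$-th powers. Then $T\in S_r$ means that this sum is finite.

The symbol of a bounded operator $A$ on $L^2(G)$ is $\sigma_A(x,\xi)=\xi(x)^*(A\xi)(x)$, where $A$ acts on each entry of the matrix function $\xi$ (see [1, 3]). So the symbol depends only on $\xi$ exactly when there are constant matrices $\sigma_A(\xi)$ with

$$
A\xi=\xi\,\sigma_A(\xi)\qquad(\xi\in\widehat G).\tag{1}
$$

**Theorem** (Delgado–Ruzhansky [1, Theorem 3.5]). *Let $0<r<\infty$, and let $A$ be a compact operator on $L^2(G)$ whose symbol depends only on $\xi$. Then $A\in S_r(L^2(G))$ if and only if $\sum_\xi d_\xi\|\sigma_A(\xi)\|_{S_r}^r<\infty$. More precisely, in $[0,\infty]$,*

$$
\|A\|_{S_r}^r=\sum_{\xi\in\widehat G}d_\xi\,\|\sigma_A(\xi)\|_{S_r}^r.\tag{2}
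$$

### Previous proofs

*The Hilbert–Schmidt proof.* The original proof [1] computes Hilbert–Schmidt norms from integral kernels and Parseval's identity. It reduces $S_r$ to $S_2$ by passing to $|A|^{r/2}$. It then needs the formula $\sigma_{|A|^t}=|\sigma_A|^t$, which rests on the symbols of adjoints and products and on functional calculus. Kumar and Mondal [4] use the same reduction on homogeneous spaces.

*The block-diagonal proof.* The simplest earlier proof I know is also due to Delgado and Ruzhansky. In [2, Theorem 2.5] they treat an operator $T$ that preserves each summand of a decomposition into finite-dimensional orthogonal subspaces. They pass to $|T|$ and match its eigenvalues with those of its blocks. In [2, §6] they relate the blocks to the symbol on a compact Lie group. In the standard language of Fourier multipliers (see, for example, [5, §3]), this route can be condensed to four steps:

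1. Prove $\widehat{Af}(\xi)=\sigma_A(\xi)\widehat f(\xi)$ for all $f\in L^2(G)$.
2. Use Plancherel's theorem to identify $A$ with a direct sum of multiplication operators on matrix spaces.
3. Identify each summand with $d_\xi$ copies of $\sigma_A(\xi)$.
4. Show that the singular values of a direct sum are those of its summands, with multiplicity.

### What is new

The contribution is the proof. The theorem is known, and so is the block structure behind it.

Section 2 gives the complete proof. It replaces the four steps above by the single identity (3). It uses no Fourier transform, integral kernel, symbolic calculus, fractional power or direct-sum lemma.

Section 3 is an independent complement. It proves (2) for compact left-invariant operators without the Peter–Weyl theorem or the orthogonality relations. Both earlier proofs depend on these.

I have not seen either argument in print for this theorem, but the ingredients are classical. Singular values are read off directly on the torus in [1, §1], and self-adjoint symbols are diagonalised in [1, Lemma 3.4]. For finite groups, lifting spectral data from Fourier coefficients is familiar: see [6, Chapter 3] and [7] for eigenvalues, and [8] for singular values in the abelian case. Section 3 combines Frobenius reciprocity with Peter and Weyl's idea of using the eigenspaces of a compact operator as representations.

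## 2. The proof

We use two textbook facts.

* **Peter–Weyl** [3, Chapter 7]. The functions $\sqrt{d_\xi}\,\xi_{ij}$, for $\xi\in\widehat G$ and $1\le i,j\le d_\xi$, form an orthonormal basis of $L^2(G)$.
* **Singular value decomposition of a matrix.** For every square matrix $M$ there are unitary matrices $U,V$ with $MV=UD$, where $D$ is the diagonal matrix of singular values of $M$.

**Proof of the Theorem.** For each $\xi$, write $\sigma_A(\xi)V_\xi=U_\xi D_\xi$, with $U_\xi,V_\xi$ unitary and $D_\xi=\operatorname{diag}(s_{\xi1},\dots,s_{\xi d_\xi})$. Multiply (1) on the right by $V_\xi$. Since $A$ is linear,

$$
A(\xi V_\xi)=(\xi U_\xi)\,D_\xi.\tag{3}
$$

Put $v_{\xi ij}=\sqrt{d_\xi}\,(\xi V_\xi)_{ij}$ and $u_{\xi ij}=\sqrt{d_\xi}\,(\xi U_\xi)_{ij}$. Both families are orthonormal bases of $L^2(G)$, because they come from the Peter–Weyl basis by a unitary change within each row of each $\xi$. The $(i,j)$ entry of (3) says

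$$
Av_{\xi ij}=s_{\xi j}\,u_{\xi ij}.\tag{4}
$$

So $A$ has a real diagonal matrix with respect to these two bases. Hence $A^*u_{\xi ij}=s_{\xi j}v_{\xi ij}$ and $A^*Av_{\xi ij}=s_{\xi j}^2v_{\xi ij}$. The singular values of $A$ are therefore the numbers $s_{\xi j}$, each listed once for every $i=1,\dots,d_\xi$. Summing their $r$-th powers gives (2). ∎

**Remark 1 (bounded operators and $r=\infty$).** Compactness was not used to obtain (4). Thus every bounded $A$ satisfying (1) has the expansion

$$
Af=\sum_{\xi,i,j}s_{\xi j}\,\langle f,v_{\xi ij}\rangle\,u_{\xi ij}.
$$

It follows that $\|A\|=\sup_{\xi,j}s_{\xi j}=\sup_\xi\|\sigma_A(\xi)\|_{op}$. Conversely, for any family of matrices with bounded operator norms, this expansion defines a bounded operator with that symbol. This is the case $r=\infty$ in [1].

If the right side of (2) is finite, then only finitely many $s_{\xi j}$ exceed a given $\varepsilon>0$. Keeping just those terms gives a finite-rank operator within $\varepsilon$ of $A$, so $A$ is compact. The criterion therefore holds for all bounded $A$ satisfying (1).

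**Remark 2 (non-invariant operators).** The companion criterion [1, Corollary 3.3] was not needed above, but it is just as quick. For any bounded $B$, the unitarity of $\xi(x)$ gives

$$
\|B\|_{S_2}^2=\sum_{\xi,i,j}d_\xi\|B\xi_{ij}\|_{L^2}^2
=\sum_\xi d_\xi\int_G\|(B\xi)(x)\|_{S_2}^2\,dx
=\sum_\xi d_\xi\int_G\|\sigma_B(x,\xi)\|_{S_2}^2\,dx,
$$

where every expression is infinite if $B$ is not Hilbert–Schmidt. Taking $B=|A|^{r/2}$ gives that corollary.

## 3. Left-invariant operators without Peter–Weyl

One may ask whether the Peter–Weyl theorem conceals the work in Section 2. We show that it is needed only to translate hypothesis (1) into left-invariance.

Let $(L_gf)(x)=f(g^{-1}x)$. If a bounded $A$ satisfies (1), then

$$
AL_g\xi=\xi(g)^*\,\xi\,\sigma_A(\xi)=L_gA\xi.
$$

Since the matrix entries span a dense subspace, $A$ commutes with every $L_g$.

Under hypothesis (1), this density cannot be avoided, because (2) implies it. Indeed, if $h$ is orthogonal to all matrix entries, then $f\mapsto\langle f,h\rangle h$ has symbol zero, and (2) forces $h=0$.

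Once left-invariance is given, two elementary facts suffice.

* **(a)** An $L^2$ function fixed by every $L_g$ is constant. This follows from the uniqueness of Haar measure.
* **(b)** A finite-dimensional continuous unitary representation $E$ is a direct sum of irreducible ones. By Schur's lemma, an irreducible $\eta$ occurs $\dim\operatorname{Hom}_G(\eta,E)$ times.

**Proposition.** *Let $A$ be a compact operator on $L^2(G)$ that commutes with every $L_g$. Then (1) holds, and (2) holds for all $0<r<\infty$.*

**Proof.** Fix $\xi$, put $d=d_\xi$, and let operators act entrywise on columns $F\in L^2(G)^d$. Set

$$
W=\{F\in L^2(G)^d:\ L_gF=\xi(g)^*F\ \text{ for all }g\in G\}.
$$

The defining condition says that $x\mapsto\xi(x)^*F(x)$ is fixed by every $L_g$. By (a), the map $Jv=\xi(\cdot)v$ is a bijection from $\mathbb C^d$ onto $W$. It is unitary because each $\xi(x)$ is unitary.

Both $A$ and $A^*$ commute with the $L_g$, so both preserve $W$. Hence there is a matrix $\sigma$ with

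$$
AJ=J\sigma,\qquad A^*J=J\sigma^*.\tag{5}
$$

The first equation is (1), with $\sigma_A(\xi)=\sigma$.

For $s>0$, the space $E_s=\ker(A^*A-s^2)$ is invariant under the $L_g$. It is finite-dimensional because $A$ is compact. A column $F\in E_s^d$ is the same thing as a linear map $c\mapsto\sum_i c_iF_i$ from $\mathbb C^d$ to $E_s$. This map intertwines the conjugate representation $\bar\xi$ with $L$ exactly when $F\in W$. So, by (5),

$$
\operatorname{Hom}_G(\bar\xi,E_s)\cong W\cap E_s^d=J\ker(\sigma^*\sigma-s^2).
$$

As $\xi$ runs through $\widehat G$, the representation $\bar\xi$ runs once through every irreducible class. Thus (b) gives

$$
\dim\ker(A^*A-s^2)=\sum_{\xi\in\widehat G}d_\xi\,\dim\ker\big(\sigma_A(\xi)^*\sigma_A(\xi)-s^2\big).
$$

Multiply by $s^r$ and sum over $s>0$. All terms are nonnegative, so the two sums may be interchanged, and the result is (2). ∎
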